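\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\htimes}{\mathbin{\widehat\otimes}}
\newcommand{\Dperf}{\mathbf{D}_{\mathrm{perf}}^{[0,2]}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Rlim}{Rlim}

\begin{document}

\title{Cohomology of $(\varphi,\Gamma)$-modules over arbitrary Banach rings}
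\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $(\varphi,\Gamma)$-modules with coefficients in any non-archimedean Banach ring in which $|p|<1$. For every prime $p$, we show that their cohomology is perfect, commutes with base change, and satisfies the Euler characteristic formula and Tate local duality. We then show that every family over a complete Tate ring is pulled back from a versal family over a pseudoaffinoid algebra. As applications, we prove that the moduli stack of $(\varphi,\Gamma)$-modules is an Artin stack in mixed characteristic, and that Iwasawa cohomology is perfect over every complete Tate ring.
\end{abstract}

\maketitle

\section{Introduction}

Eigenvarieties extend across the boundary of weight space, and the coefficient rings which appear there are Tate rings in which $p$ need not be invertible. Bellovin attached $(\varphi,\Gamma)$-modules to Galois representations over the finite type rings of this kind, the \emph{pseudoaffinoid} algebras~\cite{Bel1}. In~\cite{Bel2} she proved, for $p\neq2$, that the Fontaine--Herr--Liu complex of a projective $(\varphi,\Gamma)$-module over a pseudoaffinoid algebra is perfect, and that it satisfies the Euler characteristic formula and Tate local duality.

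Results of this form are known for several other classes of coefficients. They are due to Herr for $\Z_p$~\cite{Herr1,Herr2}, to Liu for $\Q_p$~\cite{Liu}, to Kedlaya--Pottharst--Xiao for $\Q_p$-affinoid algebras~\cite{KPX}, and to Emerton--Gee for $\Z/p^n$-algebras~\cite{EG}. Over $\Q_p$, Mikami~\cite{Mik1} used a six-functor formalism to prove finiteness and duality without any finite type hypothesis; see also~\cite{ALM}. When $p$ is not invertible, the arguments of~\cite{Bel2} need noetherian coefficients and a reduction to local fields. They do not apply to a perfectoid ring, for example, or to the completed algebraic closure of $\F_p(\!(u)\!)$.

Our first result removes these restrictions. Let $p$ be any prime and let $K/\Q_p$ be a finite extension. The only remaining hypothesis on the Banach ring of coefficients is $|p|<1$, which is already used to define the operators on the Robba ring $\Lambda_{R,\rig,K}$.

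\begin{thm}\label{thm:main}
Let $R$ be a non-archimedean Banach ring with $|p|<1$, and let $D$ be a projective $(\varphi,\Gamma_K)$-module of rank $d$ over $\Lambda_{R,\rig,K}$.
\begin{enumerate}
\item We have $C^\bullet_{\varphi,\Gamma}(D)\in\Dperf(R)$, and $R'\otimes^{\mathbf L}_RC^\bullet_{\varphi,\Gamma}(D)\xrightarrow{\sim}C^\bullet_{\varphi,\Gamma}(D_{R'})$ for every bounded homomorphism $R\to R'$ of such rings.
\item The Euler characteristic of $C^\bullet_{\varphi,\Gamma}(D)$ is $-d[K:\Q_p]$.
\item The cup product induces an isomorphism
\[ C^\bullet_{\varphi,\Gamma}(D)\xrightarrow{\sim}\mathbf R\!\Hom_R\bigl(C^\bullet_{\varphi,\Gamma}(D^\vee(1)),R\bigr)[-2]. \]
\end{enumerate}
\end{thm}

The ring $R$ need not be noetherian, sheafy, or Tate. The proof uses none of the earlier finiteness theorems, and it uses neither slope filtrations nor Galois cohomology. Like Kedlaya--Liu~\cite{KL16} and Bellovin, we exploit the compactness of restriction maps. But in place of the Cartan--Serre lemma, we argue as in the theory of Toeplitz operators: modulo compact maps, the complex splits into the positive and negative parts of Laurent series, and each part has an explicit contraction. The Euler characteristic is found by twisting with a character near the boundary of weight space.

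Because the contraction is explicit, it can be approximated in operator norm over rings of finite type. This lets us run Kuranishi's construction~\cite{Kur} starting from an \emph{approximate} $(\varphi,\Gamma)$-module, and we obtain a non-linear finiteness theorem:

\begin{thm}\label{thm:descent}
Let $R$ be a complete Tate $\Z_p$-algebra, and let $D$ be a projective $(\varphi,\Gamma_K)$-module over $\Lambda_{R,\rig,K}$. There are a pseudoaffinoid algebra $A$, a continuous homomorphism $A\to R$, and a versal $(\varphi,\Gamma_K)$-module over $\Lambda_{A,\rig,K}$ whose base change to $R$ is isomorphic to $D$.
\end{thm}

Versality is the usual infinitesimal lifting property (Definition~\ref{def:versal}). No localization on $\Spa R$ is needed. We do not know of an earlier proof of the descent statement, even for Banach $\Q_p$-algebras.

We give two applications. The first concerns moduli.

\begin{cor}\label{cor:stack}
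The moduli stack of rank-$d$ $(\varphi,\Gamma_K)$-modules on pseudorigid spaces over $\Z_p$ is an Artin stack: its diagonal is representable, and it admits a smooth surjection from a pseudorigid space.
\end{cor}

Over $\Q_p$ this was conjectured by Emerton--Gee--Hellmann~\cite{EGH} and proved by Mikami~\cite{Mik2}, who also builds convergent versal deformations from the Herr complex. Corollary~\ref{cor:stack} extends this to characteristic $p$ and mixed characteristic.

The second application concerns the complex $C^\bullet_\psi(D)=[D\xrightarrow{\psi-1}D]$, placed in degrees $1$ and $2$. It is a complex of modules over the ring $\mathcal H_R$ of functions on the weight space of $\Gamma_K$ over $R$.

\begin{thm}\label{thm:iwasawa}
If $R$ and $D$ are as in Theorem~\ref{thm:descent}, then $C^\bullet_\psi(D)\in\Dperf(\mathcal H_R)$.
\end{thm}

This was proved in~\cite{KPX} for $\Q_p$-affinoid algebras, and by Jain~\cite{Jain} for pseudoaffinoid algebras and $p\neq 2$.

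Two general lemmas used in the proofs are collected in the appendix.

\begin{remark}
Mikami also shows that over $\Q_p$ the moduli stack is normal and a local complete intersection. We do not prove analogues of these statements over $\Z_p$, nor do we prove that the stack is $\Z_p$-flat.
\end{remark}

\section{Background}

\subsection{Coefficients and period rings}

A \emph{Banach ring} is a commutative ring $R$, separated and complete for a function $v\colon R\to\mathbf R\cup\{\infty\}$ such that $v(0)=\infty$, $v(1)=0$, $v(x-y)\geq\min(v(x),v(y))$ and $v(xy)\geq v(x)+v(y)$. We put $|x|=p^{-v(x)}$, and we use both notations for elements of Banach modules and for operator norms. We always assume that $v(p)\geq c$ for some fixed real $c>0$. Maps of Banach modules are $R$-linear and bounded, and so are their inverses and homotopies. A map is \emph{compact} if it is a limit, in operator norm, of maps which factor through finite free $R$-modules.

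\begin{example}\label{ex:tate}
A complete Tate $\Z_p$-algebra is a non-zero complete Tate ring $R$ in which $p$ is topologically nilpotent. It is \emph{pseudoaffinoid} if it has a ring of definition formally of finite type over $\Z_p$. Choose a pseudouniformizer $u$, an integer $m\geq1$, and a ring of definition $R_0$ containing $u$ and $p^m/u$. We always equip $R$ with
\[ v(x)=\sup\Bigl\{t : x\in\textstyle\sum_{i\in\Z,\ j\geq0,\ i+j/m\geq t}u^ip^jR_0\Bigr\}. \]
Then $v$ defines the topology, $v(ux)=v(x)+1$, and we may take $c=1/m$. A continuous homomorphism becomes contractive after suitable choices on its target.
\end{example}

All intervals below are contained in $(0,c)$. For $J=[a,b]$, let $\Lambda_J=\Lambda_{R,J}$ be the ring of series $f=\sum_{i\in\Z}a_i\pi^i$ with $a_i\in R$ and $v(a_i)+it\to\infty$ for all $t\in J$. Put $v_t(f)=\min_i(v(a_i)+it)$ and $v_J=\min(v_a,v_b)$, and abbreviate $[t,t]$ to $t$. Separating non-negative and negative powers of $\pi$, we have
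\[ \Lambda_J=\Lambda_J^+\oplus\Lambda_J^-,\qquad \Lambda_J^+=\Lambda_a^+,\qquad\Lambda_J^-=\Lambda_b^-. \]
We set $\Lambda_{(0,b]}=\varprojlim_a\Lambda_{[a,b]}$ and $\Lambda_{\rig}=\varinjlim_b\Lambda_{(0,b]}$. In Example~\ref{ex:tate}, different choices give cofinal systems of topological rings $\Lambda_{(0,b]}$, so the theory depends only on the topology of $R$.

Let $\varepsilon=1+\pi$ and let $\chi\colon\Gamma_{\Q_p}\xrightarrow\sim\Z_p^\times$ be the cyclotomic character. We define $R$-linear operators by $\varphi(\varepsilon)=\varepsilon^p$ and $g(\varepsilon)=\varepsilon^{\chi(g)}$. Since $v_{t/p}(\varphi(\pi)/\pi^p-1)>0$ for $t<c$, the elements $\pi^j\varphi(\pi)^i$ with $0\leq j<p$ are a small perturbation of the orthogonal basis of monomials. Hence
\begin{equation}\label{eq:phi}
v_{t/p}(\varphi(f))=v_t(f),\qquad \Lambda_{J/p}=\textstyle\bigoplus_{j=0}^{p-1}\varepsilon^j\varphi(\Lambda_J),
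\end{equation}
with bounded projections. The group $\Gamma_{\Q_p}$ preserves each $v_t$. If $\chi(g)\equiv1\bmod p^n$, then $(\varepsilon^{p^n}-1)/\pi$ divides $g(\pi^i)/\pi^i-1$ in $\Z_p[\![\pi]\!]$, so
\begin{equation}\label{eq:gamma}
v_t(g(f)-f)\geq v_t(f)+v_t(\varepsilon^{p^n}-1)-t.
\end{equation}
Here $v_t(\varepsilon^{p^n}-1)$ tends to $\infty$ with $n$, and it equals $p^nt$ if $p^nt<c$.

For $R=\Z_p$ with $v(p)=c$, the ring $\Lambda_\rig$ is the integral overconvergent ring $\mathbf A^\dagger_{\Q_p}$. Its finite \'etale extension $\mathbf A_K^\dagger$ is free of rank $[K(\mu_{p^\infty}):\Q_p(\mu_{p^\infty})]$, and it descends, together with its Frobenius structure and its continuous $\Gamma_K$-action, to $\Lambda_{\Z_p,(0,b]}$ for small $b$~\cite{CC,Col08}. Base change defines finite \'etale algebras $\Lambda_{R,J,K}$, $\Lambda_{R,(0,b],K}$ and $\Lambda_{R,\rig,K}$. For pseudoaffinoid $R$ these are the rings of~\cite{Bel2}, up to rescaling the intervals. For a $\Z/p^n$-algebra with its $p$-adic filtration, $\Lambda_J=R(\!(\pi)\!)$, which is the setting of~\cite{EG}.

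We will often use the Mittag-Leffler theorem: if a countable inverse system of complete metrizable abelian groups has transition maps with dense image, then its $\varprojlim^1$ vanishes and its limit has dense image in each term.

\subsection{$(\varphi,\Gamma)$-modules and their complexes}

Let $\Gamma=\Gamma_K$, viewed as an open subgroup of $\Gamma_{\Q_p}$.

\begin{definition}
A \emph{$(\varphi,\Gamma)$-module} over $\Lambda_{(0,b]}$ is a finite projective module $D_{(0,b]}$ of constant rank, with an isomorphism $\varphi^*D_{(0,b]}\cong D_{(0,b/p]}$ and a commuting semilinear action of $\Gamma$ whose orbit maps in each $D_J$ are continuous. Here subscripts denote base change. A $(\varphi,\Gamma)$-module $D$ over $\Lambda_\rig$ is the base change of such an object, and we then say that $D$ is \emph{defined on} $(0,b]$. The definitions over $\Lambda_{R,(0,b],K}$ and $\Lambda_{R,\rig,K}$ are the same.
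\end{definition}

A $(\varphi,\Gamma)$-module of rank $d$ over $\Lambda_{R,\rig,K}$ is also one over $\Lambda_\rig$, of some rank $r$, and
\begin{equation}\label{eq:rank}
r\,[\Gamma_{\Q_p}:\Gamma]=d\,[K:\Q_p].
\end{equation}
The trace form identifies its duals over the two rings. We therefore work over $\Lambda_\rig$ until the end of \S\ref{sec:duality}.

By \eqref{eq:phi} we have $D_{J/p}=\bigoplus_{j=0}^{p-1}\varepsilon^j\varphi(D_J)$, and we put $\psi(\sum_j\varepsilon^j\varphi(x_j))=x_0$. This operator commutes with $\Gamma$. If $D_J=e\Lambda_J^k$ for an idempotent matrix $e$, and $G_g$ is the matrix obtained by applying $g\in\Gamma$ to the columns of $e$ as elements of $D_J$, then the operator $g-1$ on $D_J$ is the restriction of
\begin{equation}\label{eq:cont}
(G_g-e)\circ g+e\circ(g-1),
\end{equation}
where $g$ now acts coordinatewise. By \eqref{eq:gamma}, its norm tends to $0$ as $g\to1$. This convergence is uniform on subintervals of $J$ and under contractive base change.

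Write $\Gamma=\Delta\times\gamma^{\Z_p}$ with $\Delta$ finite. For all large $n\geq2$ there is a power $q_n$ of $p$ such that $\gamma_n=\gamma^{q_n}$ satisfies $\chi(\gamma_n)=1+p^n\omega_n$ with $\omega_n\in\Z_p^\times$, and $q_{n+1}=pq_n$. We only use $\gamma_n$ for such $n$.

If $p\nmid\#\Delta$, put $\theta=1/\#\Delta$. Otherwise $p=2$ and $\chi(\Delta)=\{\pm1\}$, and we put $\theta=(1+\varepsilon)^{-1}=(2+\pi)^{-1}$. In both cases $\theta\in\Lambda_{(0,b]}$ and
\[ \textstyle\sum_{\zeta\in\Delta}\zeta(\theta)=1. \]
It follows that every semilinear $\Delta$-module is cohomologically trivial, and that $x\mapsto\sum_\zeta\zeta(\theta x)$ is a projector onto its invariants. In particular, derived and ordinary $\Delta$-invariants agree, even when $p=2$.

For a map $f\colon M\to N$ commuting with $\gamma$, let $\Tot(M\xrightarrow{f}N)$ denote the complex
\[ M\xrightarrow{(f,\gamma-1)}N\oplus M\xrightarrow{(\gamma-1)\oplus(-f)}N \]
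in degrees $0,1,2$. It is contractible if $f$ is invertible, or if $\gamma-1$ is invertible on both $M$ and $N$. We put
\[ C^\bullet_{\varphi,\Gamma}(D)=\Tot\bigl(D^\Delta\xrightarrow{\varphi-1}D^\Delta\bigr),\qquad C_{[a,b]}(D)=\Tot\bigl(D_{[a,b]}^\Delta\xrightarrow{\varphi-1}D_{[a,b/p]}^\Delta\bigr) \]
for $a\leq b/p$, and we define $C_{(0,b]}(D)$ in the same way.

\section{Finiteness and base change}

We first pass to a complex of Banach modules. The method is standard, going back to~\cite{CC} (compare~\cite[\S3]{Bel2}), but we need a condition on the radius which is stable under small perturbations of $D$.

\begin{definition}\label{def:good}
Let $D$ be defined on $(0,b]$, and put $I=[b/p,b]$. We say that $b$ is \emph{good} for $D$ if there are an integer $n$ with $p^nb<c$ and generators $m_1,\dots,m_k$ of $D_I$ such that
\[ \gamma_n(m_i)=m_i+\textstyle\sum_jg_{ij}m_j\quad\text{with}\quad v_I(g_{ij})>p^{n-1}b. \]
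\end{definition}

\begin{lemma}\label{lem:psi}
Let $D$ be defined on $(0,b]$.
\begin{enumerate}
\item For $n\gg0$, $b/p^n$ is good. If $b$ is good, so is $b/p$.
\item If $b$ is good and $J\subset[b/p,b]$ is closed, then $\gamma-1$ is invertible on $D_{J/p}^{\psi=0}$.
\item The operator $\gamma-1$ is bijective on $D^{\psi=0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the $m_i$ generate $D_I$. For $n\gg0$, continuity gives $\gamma_n(m_i)=m_i+\sum_j g_{ij}m_j$ with $v_I(g_{ij})>b/p$. By \eqref{eq:phi}, the generators $\varphi^n(m_i)$ show that $b/p^n$ is good. If $b$ is good, the relations of Definition~\ref{def:good} imply relations with the same bound for $\gamma_{n+1}=\gamma_n^p$, and we apply $\varphi$ to them.

(2) Since $\gamma-1$ divides $\gamma_n-1$, it suffices to invert $\gamma_n-1$ on $\varepsilon^j\varphi(D_J)$ for $0<j<p$. Put $f=\varepsilon^{j\omega_np^{n-1}}$. Identifying this summand with $D_J$, the operator becomes
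\[ f\gamma_n-1=(f-1)(1+U),\qquad U=\frac{f}{f-1}(\gamma_n-1). \]
Here $f-1$ is a unit, and $v_t(f/(f-1))=-p^{n-1}t$ for $t\in J$. Along the split surjection $\Lambda_J^k\to D_J$ given by the $m_i$, the operator $U$ lifts to
\[ \widetilde U=\frac{f}{f-1}(\gamma_n-1)+\frac{f}{f-1}\,(g_{ij})^{\mathrm t}\circ\gamma_n. \]
By \eqref{eq:gamma}, the first term raises $v_t$ by at least $(p^n-1-p^{n-1})t>0$. The second term has norm less than $1$ by hypothesis. Thus $|\widetilde U|<1$, and $\sum_i(-U)^i$ converges.

(3) If $b$ is good, the inverses on the intervals $I/p^k$, for $k\geq1$, agree at the common endpoints, and so they glue.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $D$ be defined on $(0,b]$ and put $I=[b/p,b]$.
\begin{enumerate}
\item For $a\leq b/p$, the restriction $C_{(0,b]}(D)\to C_{[a,b]}(D)$ is a quasi-isomorphism.
\item If $b$ is good, then $\varphi\colon C_I(D)\to C_{I/p}(D)$ is a homotopy equivalence, and $C_{(0,b]}(D)\to C^\bullet_{\varphi,\Gamma}(D)$ is a quasi-isomorphism.
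\end{enumerate}
\end{lemma}
\begin{proof}
(1) The quotient $\Lambda_{[a,b]}/\Lambda_{[a/p,b]}=\Lambda_a^+/\Lambda_{a/p}^+$ does not depend on $b$. As $D$ is projective, restriction induces an isomorphism
\[ D_{[a,b]}/D_{[a/p,b]}\to D_{[a,b/p]}/D_{[a/p,b/p]}, \]
whereas $\varphi$ induces zero. So the injection $C_{[a/p,b]}(D)\to C_{[a,b]}(D)$ has acyclic cokernel. We pass to the limit by the Mittag-Leffler theorem.

(2) The map $\varphi$ is split injective in each degree. Its cokernel is
\[ \Tot\bigl((D_{I/p}^{\psi=0})^\Delta\to(D_{b/p^2}^{\psi=0})^\Delta\bigr), \]
which is contractible by Lemma~\ref{lem:psi}. This proves the first claim. By (1), $\varphi\colon C_{(0,b]}(D)\to C_{(0,b/p]}(D)$ is a quasi-isomorphism, and it is homotopic to restriction. The same holds for each $b/p^k$, and we take the direct limit.
\end{proof}

From now on, a \emph{semilinear map} between finite projective modules over rings $\Lambda_J$ is one which is semilinear for some composite $\sigma$ of restriction maps, $\varphi$, and elements of $\Gamma$. Let $\mathcal Q$ be the idempotent completion of the category of Banach $R$-modules modulo compact maps.

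\begin{lemma}\label{lem:toeplitz}
Every finite projective $\Lambda_{[a,b]}$-module $M$ has a decomposition $M=M^+\oplus M^-$ in $\mathcal Q$, and these decompositions are respected by all semilinear maps. For $J'=[a',b']\subset[a,b]$, the restriction $M^+\to M_{J'}^+$ is an isomorphism if $a'=a$ and zero otherwise. The restriction $M^-\to M_{J'}^-$ is an isomorphism if $b'=b$ and zero otherwise.
\end{lemma}
\begin{proof}
Let $J=[a,b]$, and let $\mathsf P$ denote projection onto the non-negative powers of $\pi$. The commutator of $\mathsf P$ with multiplication by a Laurent polynomial factors through a finite free module. By density, $\mathsf P$ commutes with every element of $\Lambda_J$ modulo compact maps. Next, each $\sigma$ preserves power series, so $\mathsf P\sigma-\sigma\mathsf P=\mathsf P\sigma(1-\mathsf P)$. This operator is compact: for $i>0$ the series $\mathsf P\sigma(\pi^{-i})$ has coefficients in $\Z_p$, hence non-negative valuation, while $v_J(\pi^{-i})=-ib\to-\infty$.

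Write $M=e\Lambda_J^k$. Then $e\mathsf P$ is idempotent in $\mathcal Q$, and we let $M^+$ and $M^-$ be its image and kernel. A semilinear map is the restriction of a matrix composed with some $\sigma$, so it respects the decompositions. The last assertions therefore reduce to $M=\Lambda_J$. There they hold because $\Lambda_a^+\to\Lambda_{a'}^+$ and $\Lambda_b^-\to\Lambda_{b'}^-$ are the limits of their truncations when $a'>a$ and $b'<b$, respectively.
\end{proof}

\begin{prop}\label{prop:fredholm}
If $b$ is good and $a\leq b/p$, then $C_{[a,b]}(D)$ is contractible modulo compact maps.
\end{prop}
\begin{proof}
The projector onto $\Delta$-invariants is a sum of semilinear maps and commutes with restriction. So Lemma~\ref{lem:toeplitz} applies to the invariants as well, and $C_{[a,b]}(D)=C^+\oplus C^-$ in $\mathcal Q$.

Consider the two maps $\varphi,1\colon D_{[a,b]}\to D_{[a,b/p]}$. On plus parts, $1$ is an isomorphism, and $\varphi$ vanishes because it factors through $D_{[a/p,b/p]}$. Hence $C^+$ is contractible. On minus parts, $1$ vanishes. Restriction to the right-hand endpoints then identifies $C^-$ with the minus part of
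\[ \Tot\bigl(D_b^\Delta\xrightarrow{\varphi}D_{b/p}^\Delta\bigr)=\Tot\bigl(D_b^\Delta\xrightarrow{\sim}\varphi(D_b^\Delta)\bigr)\oplus\Tot\bigl(0\to(D_{b/p}^{\psi=0})^\Delta\bigr). \]
This complex is contractible by Lemma~\ref{lem:psi}, and therefore so is its direct summand $C^-$.
\end{proof}

\begin{cor}\label{cor:perfect}
Let $b$ be good. There is a complex $P$ of finite projective $R$-modules in degrees $0,1,2$ and a quasi-isomorphism $P\to C_{(0,b]}(D)$. For all $k\geq0$ and $a\leq b/p^{k+1}$, the composite $P\to C_{[a,b/p^k]}(D)$ is a homotopy equivalence of Banach complexes.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:fredholm} and Lemma~\ref{lem:fredholm}, each $C_{[a,b/p^k]}(D)$ is homotopy equivalent to a complex of finite projective modules in degrees $0,1,2$. A quasi-isomorphism between two such complexes is a homotopy equivalence, and all linear maps out of a finite projective module are bounded. Now apply Lemma~\ref{lem:interval}.
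\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Perfectness follows from Corollary~\ref{cor:perfect} and Lemma~\ref{lem:interval}. For base change, choose $b$ good for both $D$ and $D_{R'}$. Applying $R'\htimes_R-$ to the homotopy equivalence $P\to C_{[b/p,b]}(D)$ gives a homotopy equivalence $R'\otimes_RP\to C_{[b/p,b]}(D_{R'})$.
\end{proof}

\section{Euler characteristic and duality}\label{sec:duality}

\subsection{Twists near the boundary of weight space}

For $z\in R$ with $v(z-1)>0$, let $D(z)$ be the twist of $D$ by the character of $\Gamma/\Delta$ sending $\gamma$ to $z^{-1}$. Its complexes are isomorphic to those of $D$ with $\gamma-1$ replaced by $\gamma-z$. The next computation is suggested by the structure of $D^{\psi=0}$ as a module over the Robba ring of $\Gamma$, as in~\cite[\S3.1]{KPX}.

\begin{prop}\label{prop:boundary}
Let $D$ have rank $r$ over $\Lambda_\rig$. There is some $s_0>0$ with the following property. If $R\to L$ is a contractive homomorphism to a complete valued field, and $z\in L$ satisfies $0<v(z-1)\leq s_0$, then the cohomology of $D_L(z)$ is concentrated in degree $1$, where it has dimension $r[\Gamma_{\Q_p}:\Gamma]$.
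\end{prop}
\begin{proof}
Let $D$ be defined on $(0,b_*]$, put $I_*=[b_*/p^2,b_*]$, and write $D_{I_*}=e\Lambda_{I_*}^k$. Using \eqref{eq:cont}, choose $n_0$ so that for $n\geq n_0$
\begin{equation}\label{eq:small}
v(\gamma_n-1)>b_*-v_{I_*}(e)\quad\text{on $D_J$, for all closed $J\subset I_*$.}
\end{equation}
Similarly, choose $n_1\geq n_0$ so that $v(\gamma_{n_1}-1)>b_*$ on $D_J$ for all closed $J\subset I_*/p^{n_0}$. These choices can be made to work for all $L$ at once, and we now replace $R$ by $L$.

If $s_0$ is small enough, there is an $N>n_1$ such that $s=q_Nv(z-1)$ lies in $[b_*/p,b_*)$. Choose $b\in(s,b_*)$, so that $s$ is interior to $I=[b/p,b]\subset I_*$. Put $z_n=z^{q_n}$. Since $s<c\leq v(p)$, we have $v(z_n-1)=p^{n-N}s$ for $n\leq N$, and $v(z_n-1)\geq\min(ps,c+s)>b$ for $n>N$. Thus $v(z_n-1)\in I$ only for $n=N$.

Let $J$ be $I$ or $\{b/p\}$, and let $n\geq n_0$. We claim that $\gamma-z$ is injective on $(D_{J/p^n}^{\psi=0})^\Delta$, that its cokernel has dimension $r[\Gamma_{\Q_p}:\Gamma]$ if $v(z_n-1)\in J$, and that it is bijective otherwise. We have
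\[ D_{J/p^n}^{\psi=0}=\textstyle\bigoplus_{j\in(\Z/p^n)^\times}\varepsilon^j\varphi^n(D_J). \]
The group $\Gamma/\gamma_n^{\Z_p}\cong\Delta\times\Z/q_n$ permutes the summands freely, with $[\Gamma_{\Q_p}:\Gamma]$ orbits. The $\Delta$-invariants of one orbit consist of $q_n$ copies of $D_J$, permuted cyclically by $\gamma$. On them, $\gamma-z$ has the same kernel and cokernel as the operator
\[ \varepsilon^{j\omega_n}\gamma_n-z_n=f+S\quad\text{on }D_J,\qquad f=\varepsilon^{j\omega_n}-z_n,\quad S=\varepsilon^{j\omega_n}(\gamma_n-1). \]
The element $f$ is a $\Gamma_{\Q_p}$-conjugate of $\pi-(z_n-1)$. So $v_t(f)\leq b_*$ on $J$, and $\Lambda_J/f$ is $L$ if $v(z_n-1)\in J$ and $0$ otherwise. Multiplication by $f$ on $\Lambda_J$ has a left inverse $\ell$ with $v(\ell)\geq-b_*$: subtract the value at the zero of $f$, if there is one, and divide by $f$. Then $e\ell$ is a left inverse of $f$ on $D_J$, so $f+S=(1+Se\ell)f$. The first factor is invertible by \eqref{eq:small}, and the claim follows.

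Now put $C_n=C_{I/p^n}(D(z))$. The operator $\gamma_{n_1}-z_{n_1}=(1-z_{n_1})+(\gamma_{n_1}-1)$ is invertible on the terms of $C_{n_0}$, because $v(1-z_{n_1})<b_*$. It is divisible by $\gamma-z$, so $C_{n_0}$ is acyclic. For $n>n_0$, the cokernel of the injection $\varphi\colon C_{n-1}\to C_n$ was described in the proof of Lemma~\ref{lem:interval}. By the claim it is acyclic for $n\neq N$, and for $n=N$ its only cohomology is in degree $1$, of dimension $r[\Gamma_{\Q_p}:\Gamma]$. Since $C_n$ computes the cohomology of $D(z)$ for $n\gg0$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Every maximal ideal of $R$ is the kernel of a contractive homomorphism to a complete valued field~\cite[Theorem 1.2.1]{Berk}. By base change, we may assume that $R=L$ is such a field. Let $B$ be the ring of functions on the closed disk $v(X)\geq s_0$ over $L$. It is a domain, so the perfect complex $C^\bullet_{\varphi,\Gamma}(D_B(1+X))$ has constant Euler characteristic. At $X=0$ this is the Euler characteristic of $D$. At the Gauss point it is $-d[K:\Q_p]$, by Proposition~\ref{prop:boundary} and \eqref{eq:rank}.
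\end{proof}

\subsection{Tate local duality}

We use the residue pairing, as in~\cite{Herr2} and~\cite[\S2.3]{KPX}. Let $\res(f)$ be the coefficient of $\pi^{-1}$ in $f/\varepsilon$. Then
\[ \res(\psi f)=\res(f),\qquad \res(gf)=\chi(g)^{-1}\res(f). \]
These identities hold over $\Z_p$~\cite[\S I.2]{Col10}, and hence over $R$ by linearity and continuity.

Put $E=D^\vee(1)$. For $x\in D^\Delta$ and $y\in E^\Delta$, set $\{x,y\}=\res(\theta\langle x,y\rangle)$. This does not change if $\theta$ is replaced by another element $\theta'$ of trace $1$, because for $f\in\Lambda_\rig(1)^\Delta$
\[ \res(\theta f)=\textstyle\sum_\zeta\res(\theta\zeta(\theta')f)=\sum_\zeta\res(\zeta^{-1}(\theta)\theta'f)=\res(\theta'f). \]
Taking $\theta'=\gamma(\theta)$ and $\theta'=\varphi(\theta)$, we find that $\{\gamma x,\gamma y\}=\{x,y\}$ and $\{x,\varphi y\}=\{\psi x,y\}$. The cup product, followed by $f\mapsto\res(\theta f)$, is the pairing $C^i_{\varphi,\Gamma}(D)\times C^{2-i}_{\varphi,\Gamma}(E)\to R$ given for $i=0,1,2$ by
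\begin{equation}\label{eq:cup}
\{x,y\},\qquad\{x_2,\gamma y_1\}-\{x_1,\varphi y_2\},\qquad\{x,\varphi\gamma y\}.
\end{equation}
It defines the map in Theorem~\ref{thm:main}(3).

Let $b$ be good for $E$. With $\Hom_R$ denoting bounded maps, put
\[ E'_{(0,b]}=\varinjlim_a\Hom_R(E_{[a,b]},R),\qquad E'=\varprojlim_kE'_{(0,b/p^k]}, \]
and use the same notation for $E^\Delta$ and for the complexes built from it.

\begin{lemma}\label{lem:dual}
The pairing $\{\ ,\ \}$ induces an isomorphism $D^\Delta\cong(E^\Delta)'$. Moreover, $\varprojlim^1_k(E^\Delta)'_{(0,b/p^k]}=0$.
\end{lemma}
\begin{proof}
Identify a functional $\ell$ on $\Lambda_{[a,b]}$ with the series $\sum_i\ell(\pi^{-1-i})\pi^i$. This gives $\Lambda'_{(0,b]}=\Lambda_\rig^-\oplus B_b$, where $B_b$ consists of the power series $\sum a_i\pi^i$ with $v(a_i)+ib$ bounded below. We have $\Lambda_b^+\subset B_b\subset\Lambda_{b'}^+$ for $b'>b$. So the inverse system $(\Lambda'_{(0,b/p^k]})_k$ has limit $\Lambda_\rig$, and its $\varprojlim^1$ vanishes by the Mittag-Leffler theorem.

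Passing to direct summands, we obtain the vanishing statement, and we see that $\res\langle\ ,\ \rangle$ identifies $D$ with $E'$, compatibly with $\Delta$. Finally, composition with $\sum_\zeta\zeta\colon E\to E^\Delta$ identifies $(E^\Delta)'$ with $(E')^\Delta$, the inverse being $\ell\mapsto\ell(\theta\,\cdot\,)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Choose $P\to C_{(0,b]}(E)$ as in Corollary~\ref{cor:perfect}. The map to be studied is the composite
\[ C^\bullet_{\varphi,\Gamma}(D)\longrightarrow C^\bullet_{\varphi,\Gamma}(E)'[-2]\longrightarrow\Hom_R(P,R)[-2]. \]
By Lemma~\ref{lem:dual} and \eqref{eq:cup}, the first arrow is given in degrees $0,1,2$ by
\[ x\mapsto x,\qquad(x_1,x_2)\mapsto(\gamma^{-1}x_2,-\psi x_1),\qquad x\mapsto\gamma^{-1}\psi x. \]
It is surjective, and its kernel $\Tot(0\to(D^{\psi=0})^\Delta)$ is acyclic by Lemma~\ref{lem:psi}(3).

For the second arrow, the maps $P\to C_{[a,b/p^k]}(E)$ are homotopy equivalences, so they remain so after dualizing. Taking the direct limit over $a$, each $C_{(0,b/p^k]}(E)'\to\Hom_R(P,R)$ is a quasi-isomorphism. The vanishing of $\varprojlim^1$ in Lemma~\ref{lem:dual} lets us pass to the limit over $k$.
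\end{proof}

\section{Descent to pseudoaffinoid algebras}

In this section all coefficient rings are complete Tate $\Z_p$-algebras, and $(\varphi,\Gamma)$-modules are taken over $\Lambda_{R,\rig,K}$.

\begin{definition}\label{def:versal}
A $(\varphi,\Gamma)$-module $D_A$ with coefficients in $A$ is \emph{versal} if it has the following property. Let $\mathfrak n\subset S$ be a closed ideal of square zero, let $\bar f\colon A\to\bar S=S/\mathfrak n$ be continuous, and let $D'$ be a lift of $\bar f^*D_A$ to $S$. Then there is a continuous lift $f\colon A\to S$ of $\bar f$ such that $f^*D_A$ and $D'$ are isomorphic as lifts of $\bar f^*D_A$.
\end{definition}

\subsection{Set-up}

A $(\varphi,\Gamma)$-module is determined by data on one closed annulus. Let $b$ be small and rational, and put $I=[b/p,b]$.

\begin{lemma}\label{lem:data}
Consider the functor $D\mapsto D_I$ from $(\varphi,\Gamma)$-modules over $\Lambda_{R,(0,b],K}$ to finite projective $\Lambda_{R,I,K}$-modules $M$ of constant rank, equipped with a continuous semilinear $\Gamma$-action and an equivariant isomorphism $\varphi^*M_b\cong M_{b/p}$. It is fully faithful, and it is an equivalence if $R$ is pseudoaffinoid.
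\end{lemma}
\begin{proof}
Full faithfulness is Lemma~\ref{lem:interval}(1) in degree $0$, applied to an internal $\Hom$. If $R$ is pseudoaffinoid, we glue the modules $(\varphi^k)^*M$ to a vector bundle on the half-open annulus. Vector bundles on a sheafy Tate affinoid correspond to finite projective modules~\cite[Theorem 2.7.7]{KL15}, and the number of generators on $I/p^k$ is bounded independently of $k$. So Lemma~\ref{lem:stein} shows that the global sections are finite projective over $\Lambda_{(0,b]}$, and hence over the finite \'etale algebra $\Lambda_{R,(0,b],K}$. They inherit the actions of $\varphi$ and $\Gamma$.
\end{proof}

Fix $R$, and fix $u,m,R_0$ as in Example~\ref{ex:tate}. The ring $\Z[u^{\pm1}][X_r:r\in R_0]$ surjects onto $R$. Let $\mathcal P$ be the preimage of $R_0$, so that $\mathcal P/u^k=R_0/u^k$ for all $k$. It is the filtered union of its subrings of the form
\[ \mathcal P_\alpha=\Z[u,p^m/u,X_{r_1},\dots,X_{r_n},g_1,\dots,g_l],\qquad g_i\in\Z[u^{\pm1},X_{r_1},\dots,X_{r_n}]. \]
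Let $A_\alpha=\widehat{\mathcal P}_\alpha[1/u]$, where the completion is $u$-adic. This is a pseudoaffinoid algebra, and we norm it as in Example~\ref{ex:tate}. Since $\varinjlim\mathcal P_\alpha/u^k=R_0/u^k$, the ring $R$ is the separated completion of $\varinjlim A_\alpha$ for the limit seminorm. For a Banach $A_\alpha$-module $V$ we write $V_S=V\htimes_{A_\alpha}S$. Then
\begin{equation}\label{eq:approx}
\textstyle\bigcup_\beta V_{A_\beta}\text{ has dense image in }V_R,\qquad |y|_R=\inf_{\beta'\geq\beta}|y|_{A_{\beta'}}\quad(y\in V_{A_\beta}).
\end{equation}

Now let $D$ be a $(\varphi,\Gamma)$-module defined on $(0,b]$, where $b$ is rational and good for $\End(D)$; here endomorphisms are $\Lambda_{R,\rig,K}$-linear. The module $D_I$ is finite projective over the twisted group ring $\Lambda_{R,I,K}[\Delta]$, since $x\mapsto\sum_\zeta\zeta\otimes\theta\zeta^{-1}(x)$ splits the surjection from the induced module. It is thus defined by an idempotent matrix. By \eqref{eq:approx} and Newton's method, that matrix is arbitrarily close to an idempotent defined over some $A_\alpha$, and close idempotents are conjugate. So $D_I=M_R$, for a finite projective $\Lambda_{A_\alpha,I,K}$-module $M$ with semilinear $\Delta$-action. After enlarging $\alpha$, the rank of $M$ is constant, because an idempotent of norm less than $1$ vanishes.

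Consider the following Banach $A_\alpha$-modules of $\Delta$-equivariant maps, where linearity refers to the rings $\Lambda_{A_\alpha,J,K}$:
\begin{itemize}
\item $V^0$ consists of the linear maps $M\to M$;
\item $V^1$ consists of the pairs $y=(\Phi,G)$, where $\Phi\colon M_b\to M_{b/p}$ is $\varphi$-semilinear and $G\colon M\to M$ is $\gamma$-semilinear;
\item $V^2$ consists of the $\varphi\gamma$-semilinear maps $M_b\to M_{b/p}$.
\end{itemize}
Their formation commutes with base change. The units $g\in V^0$ act on $V^1$ by $y^g=(g^{-1}\Phi g,g^{-1}Gg)$. This action preserves the zeros of the quadratic map
\[ F\colon V^1\to V^2,\qquad F(\Phi,G)=G\Phi-\Phi G. \]
Let $d_y^0\xi=(\Phi\xi-\xi\Phi,\,G\xi-\xi G)$ be the derivative of the action, and let $d^1_y$ be the derivative of $F$, so that $F(y+w)=F(y)+d_y^1w+F(w)$. Both depend linearly and boundedly on $y$.

The operators $\varphi$ and $\gamma$ on $D$ give a zero $x=(\Phi,G)\in V^1_R$ of $F$. The maps $(\xi_1,\xi_2)\mapsto(\xi_1\Phi,\xi_2G)$ in degree $1$ and $\xi\mapsto\xi\Phi G$ in degree $2$ give an isomorphism
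\begin{equation}\label{eq:tangent}
C_I(\End(D))\cong\bigl[V_R^0\xrightarrow{d_x^0}V_R^1\xrightarrow{d_x^1}V_R^2\bigr].
\end{equation}

\subsection{Approximating the contraction}

A bounded operator over $R$ need not be a limit of operators defined over the $A_\beta$. The point of the next lemma is that the contraction of Proposition~\ref{prop:fredholm} is such a limit.

\begin{lemma}\label{lem:parametrix}
After enlarging $\alpha$, there are $\rho_0>0$ and $A_\alpha$-linear maps
\[ h^1\colon V^1\to V^0,\quad h^2\colon V^2\to V^1,\quad\partial\colon V^0\to V^1,\quad V^i\xrightarrow{\lambda_i}A_\alpha^{n_i}\xrightarrow{\iota_i}V^i\ \ (i=0,1) \]
with the following property. Let $x_0\in V^1_{A_\beta}$ satisfy $|x_0-x|_R\leq\rho_0$. After enlarging $\beta$, for every contractive $A_\beta\to S$ and every $y\in V_S^1$ with $|y-x_0|\leq\rho_0$:
\begin{enumerate}
\item $|h^1d_y^0+\iota_0\lambda_0-1|<\frac12$ and $|\partial h^1+h^2d_y^1+\iota_1\lambda_1-1|<\frac12$;
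\item if $F(y)=0$, then $(M_S,y)$ is an object of the target category of Lemma~\ref{lem:data}, and $\End(M_S)$ satisfies the condition of Definition~\ref{def:good}.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the category whose objects are the Banach modules over the various $A_\alpha$, and in which the group of morphisms from $V$ to $W$ is the separated completion of $\varinjlim_\beta\Hom_{A_\beta}(V_{A_\beta},W_{A_\beta})$ for the limit of the operator norms. Let $\mathcal C$ be its idempotent completion. Geometric series converge in $\mathcal C$. We call a morphism compact if it is a limit of morphisms factoring through objects $A_\alpha^n$.

By \eqref{eq:approx}, a matrix over $\Lambda_{R,J}$ defines a morphism between objects $\Lambda_{A_\alpha,J}^k$, of norm at most its own. Consequently each finite projective $\Lambda_{R,J}$-module defines an object of $\mathcal C$. A $\sigma$-semilinear map is a matrix composed with $\sigma$, and $\sigma$ is defined over $A_\alpha$. So such maps define morphisms of $\mathcal C$, compatibly with sums and composition.

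The proofs of Lemma~\ref{lem:psi}(2), Lemma~\ref{lem:toeplitz} and Proposition~\ref{prop:fredholm} are valid in $\mathcal C$. Indeed, apart from identities among semilinear maps, they use only three facts.
\begin{itemize}
\item The compactness statements in Lemma~\ref{lem:toeplitz}. These concern operators defined over $A_\alpha$ and limits of multiplications by Laurent polynomials.
\item The isomorphism $(x_j)\mapsto\sum_j\varepsilon^j\varphi(x_j)$. Up to a linear isomorphism, this is a map $N^p\to\varphi^*N$ which is natural in the finite projective module $N$. For free $N$ it is defined and invertible over $A_\alpha$, by \eqref{eq:phi}.
\item The bound $|\widetilde U|<1$. The first term of $\widetilde U$ is defined and has norm less than $1$ over $A_\alpha$. The second is a matrix of norm less than $1$ composed with $\gamma_n$.
\end{itemize}
The isomorphism \eqref{eq:tangent} is induced by linear maps, so it also holds in $\mathcal C$. Hence there are morphisms $h^1,h^2$ in $\mathcal C$ such that $1-h^1d_x^0$ and $1-d_x^0h^1-h^2d_x^1$ are compact. Approximate $h^1$, $h^2$, $d_x^0$ and these two compact morphisms by maps $h^1$, $h^2$, $\partial$, $\iota_0\lambda_0$ and $\iota_1\lambda_1$ over some $A_\alpha$. Then the inequalities of (1) hold in $\mathcal C$ for $y=x$.

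Assertion (2) also follows from finitely many strict inequalities in $y=(\Phi,G)$ which hold at $x$. First, choose approximate inverses over $A_\alpha$ to the linearizations of the two components of $x$. We require their composites with the linearizations of $\Phi$ and $G$, in either order, to be within $\frac12$ of the identity. This makes the latter invertible. Second, we require $|G^q-1|<1$, where $q$ is a power of $p$ for which this holds at $x$ in $\mathcal C$; it exists by \eqref{eq:cont}. Since $|p|<1$, this forces $G^{p^k}\to1$, so $G$ generates a continuous action of $\gamma^{\Z_p}$. Third, approximate over $A_\alpha$ the data $m_i$, $g_{ij}$ of Definition~\ref{def:good} for $\End(D)$, and also a linear section of the surjection defined by the $m_i$. The new $m_i$ still generate, with a section whose norm is bounded independently of the approximation. We require $G^{q_n}m_iG^{-q_n}-m_i-\sum_jg_{ij}m_j$ to be small enough to be absorbed into the $g_{ij}$ by means of this section.

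Each expression to be bounded is a Lipschitz function of $y$ near $x$, with a constant independent of the coefficient ring. So for small $\rho_0$ the inequalities hold at $x_0$ for the limit norms. They then hold over $A_\beta$ for large $\beta$, and hence at $y$.
\end{proof}

\subsection{The versal family}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Fix the maps of Lemma~\ref{lem:parametrix}. Choose $\rho\leq\rho_0$ so that the quadratic map $h^2F$ is $\frac12$-Lipschitz on the ball $|w|\leq\rho$ of $V_S^1$, for every contractive $A_\alpha\to S$. Choose $N$ so that $|\partial\iota_0\tau_0+\iota_1\tau_1|\leq\rho$ for all tuples $\tau_i\in S^{n_i}$ with $v(\tau_i)\geq N$. Finally, let $\delta>0$ be small with respect to all these choices. By \eqref{eq:approx}, there are $\beta$ and $x_0\in V^1_{A_\beta}$ such that
\[ |x_0-x|_R\leq\delta,\qquad|F(x_0)|_{A_\beta}=O(\delta), \]
and such that the conclusion of Lemma~\ref{lem:parametrix} holds. Implied constants are independent of $\delta$, $x_0$ and $\beta$.

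\emph{Construction of $A$.} Define
\[ \Theta(w)=\partial h^1w+h^2F(x_0+w)+\iota_1\lambda_1w. \]
By Lemma~\ref{lem:parametrix}(1), $\Theta-\mathrm{id}$ is $\frac12$-Lipschitz on the ball of radius $\rho$, and $|\Theta(0)|\leq\rho$. So $\Theta$ is a bijection of this ball in $V^1_S$, for every contractive $A_\beta\to S$. Let $T=A_\beta\langle\tau_0/u^N,\tau_1/u^N\rangle$, where $\tau_i$ is now a tuple of $n_i$ variables. Let $w_T\in V^1_T$ be the solution in the ball of
\begin{equation}\label{eq:theta}
\Theta(w)=\partial\iota_0\tau_0+\iota_1\tau_1.
\end{equation}
Observe that \eqref{eq:theta} is a consequence of the three equations
\begin{equation}\label{eq:slice}
F(x_0+w)=0,\qquad h^1w=\iota_0\tau_0,\qquad\lambda_1w=\tau_1.
\end{equation}
Each $V^i$ is a direct summand of a finite sum of modules $\Lambda_{A_\alpha,J}$. So for $w=w_T$, the equations \eqref{eq:slice} express the vanishing of a set of elements of $T$. Let $A$ be the quotient of $T$ by the ideal they generate. This ideal is closed, since $T$ is a noetherian complete Tate ring, and so $A$ is pseudoaffinoid. By Lemmas~\ref{lem:parametrix}(2) and~\ref{lem:data}, the point $y_A=x_0+w_T\in V_A^1$ defines a $(\varphi,\Gamma)$-module $D_A$, and $b$ is good for $\End(D_A)$.

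\emph{The map to $R$.} Consider the following equation for $\xi\in V_R^0$:
\[ h^1(x^{1+\xi}-x_0)+\iota_0\lambda_0\xi=0. \]
Its constant term is $O(\delta)$. Its linear term $h^1d_x^0+\iota_0\lambda_0$ is within $\frac12$ of the identity. The remaining terms are $O(\delta)$-Lipschitz on a ball of radius $O(\delta)$. By the contraction principle, there is a solution with $|\xi|=O(\delta)$. Put $w=x^{1+\xi}-x_0$, $\tau_0=-\lambda_0\xi$ and $\tau_1=\lambda_1w$. These elements satisfy \eqref{eq:slice}. They are $O(\delta)$, so $|w|\leq\rho$ and $v(\tau_i)\geq N$. We obtain a homomorphism $T\to R$, which sends $w_T$ to $w$ by uniqueness in \eqref{eq:theta}. It therefore factors through $A$, and it sends $y_A$ to $x^{1+\xi}$. By Lemma~\ref{lem:data}, the base change of $D_A$ is isomorphic to $D$.

\emph{Versality.} Let $S$, $\mathfrak n$, $\bar f$ and $D'$ be as in Definition~\ref{def:versal}. A continuous homomorphism out of $A_\beta$ amounts to a choice of images for $u$ and the variables $X_{r_i}$, such that $u$ becomes a topologically nilpotent unit and the generators of $\mathcal P_\beta$ become power-bounded. These conditions can be tested modulo $\mathfrak n$. So we may lift $A_\beta\to\bar S$ to $A_\beta\to S$, and we norm $S$ accordingly. For some $k$, the lift $D'$ is defined on $(0,b/p^k]$.

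We claim that $D'_{I/p^k}$ is the pullback by $\varphi^k$ of a zero $y\in V^1_S$ of $F$ lifting $\bar y=\bar f(y_A)$. Finite projective modules lift uniquely along nilpotent thickenings. So if $y'\in V_S^1$ is any lift of $\bar y$, the isomorphism classes of lifts of $(M_{\bar S},\bar y)$ are the solutions $\nu\in V^1\htimes\mathfrak n$ of $F(y')+d^1_{\bar y}\nu=0$, modulo $d^0_{\bar y}(V^0\htimes\mathfrak n)$. Thus lifts are obstructed by a class in $H^2$ of $C_I(\End(D_A))\htimes_A\mathfrak n$, and when they exist they form a torsor under its $H^1$. The same is true on $I/p^k$. Pullback carries the first description to the second by way of
\[ \varphi^k\colon C_I(\End(D_A))\to C_{I/p^k}(\End(D_A)). \]
This map is a homotopy equivalence by Lemma~\ref{lem:interval}(2), and it remains one after applying $-\htimes_A\mathfrak n$. This proves the claim.

Choose $\tau_0'\in S^{n_0}$ lifting $\bar f(\tau_0)$. Then $\eta=h^1(y-x_0)-\iota_0\tau_0'$ lies in $V^0\htimes\mathfrak n$. By Lemma~\ref{lem:parametrix}(1), the operator $h^1d^0_{y_A}+\iota_0\lambda_0$ is invertible over $A$, so it sends some $\xi\in V^0\htimes\mathfrak n$ to $-\eta$. Replace $y$ by $y^{1+\xi}=y+d_y^0\xi$, and put $w=y-x_0$, $\tau_0=\tau_0'-\lambda_0\xi$ and $\tau_1=\lambda_1w$. These elements satisfy \eqref{eq:slice}. The entries of $\tau_i/u^N$ are power-bounded, since they are so modulo $\mathfrak n$, and we obtain $f\colon T\to S$.

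Both $f(w_T)$ and $w$ solve \eqref{eq:theta}, and they agree modulo $\mathfrak n$. Their difference is thus killed by the derivative of $\Theta$ at $w_T$, which is invertible over $T$ by Lemma~\ref{lem:parametrix}(1). So $f(w_T)=w$. It follows that $f$ factors through $A$ and that $f(y_A)=y$. Lemma~\ref{lem:data}, applied on $(0,b/p^k]$, gives the required isomorphism $f^*D_A\cong D'$.
\end{proof}

\section{Applications}

\subsection{The moduli stack}

For $S$ pseudoaffinoid, let $\mathfrak X_d(S)$ be the groupoid of $(\varphi,\Gamma_K)$-modules of rank $d$ over $\Lambda_{S,\rig,K}$. By Lemma~\ref{lem:data} and \'etale descent for vector bundles, $\mathfrak X_d$ is a stack for the \'etale topology.

\begin{proof}[Proof of Corollary~\ref{cor:stack}]
Let $D_1,D_2\in\mathfrak X_d(S)$. By Theorem~\ref{thm:main}(1), there is a map $P^0\to P^1$ of finite projective $S$-modules whose kernel, after any base change $S\to S'$, is the set of morphisms $D_{1,S'}\to D_{2,S'}$. So the functor of morphisms is represented by a Zariski-closed subspace of a vector bundle over $\Spa S$. The functor of isomorphisms is the closed subspace of mutually inverse pairs in a product of two such spaces. Thus the diagonal is representable.

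Let $(A,D_A)$ be one of the versal families constructed above, and let $\Spa S\to\mathfrak X_d$ be a morphism. By the description of homomorphisms out of $A_\beta$ and $T$, the product $\Spa A\times_{\Z_p}\Spa S$ is a closed subspace of an open subspace of an affine space over $\Spa S$. Hence $\Spa A\times_{\mathfrak X_d}\Spa S$ is a pseudorigid space locally of finite type over $\Spa S$. It is formally smooth over $\Spa S$ by versality, so it is smooth~\cite[\S1.6]{Hub}. By Theorem~\ref{thm:descent}, every morphism $\Spa S\to\mathfrak X_d$ factors through some $\Spa A$. The disjoint union of these spaces, taken over isomorphism classes of pairs $(A,D_A)$, is the required cover.
\end{proof}

\subsection{Iwasawa cohomology}

For rational $s>0$, let $\mathcal H_{R,s}$ be the ring of functions on the closed disk $v(X)\geq s$ over $R[\Delta]$, and let $\mathcal H_R=\varprojlim_{s\to0}\mathcal H_{R,s}$. Let $\kappa\colon\Gamma\to\mathcal H_R^\times$ be the tautological character, with $\kappa(\gamma)=1+X$. By \eqref{eq:cont}, $\gamma-1$ is topologically nilpotent on each $D_J$, so the action of $\Gamma$ makes $D$ into an $\mathcal H_R$-module. Put
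\[ \mathcal K_s(D)=C^\bullet_{\varphi,\Gamma}\bigl(D_{\mathcal H_{R,s}}(\kappa^{-1})\bigr). \]
By Theorem~\ref{thm:main}, these complexes are perfect, and they are compatible with base change in both $R$ and $s$. The following comparison is the analogue of the one in~\cite[\S4.4]{KPX}.

\begin{lemma}\label{lem:iwasawa}
There is a natural isomorphism $C_\psi^\bullet(D)\cong\Rlim_s\mathcal K_s(D)$ in the derived category of $\mathcal H_R$-modules.
\end{lemma}
\begin{proof}
For any $(\varphi,\Gamma)$-module $E$, the pair $(1,-\psi)$ defines a surjection from $C^\bullet_{\varphi,\Gamma}(E)$ onto $\Tot(E^\Delta\xrightarrow{\psi-1}E^\Delta)$. Its kernel is acyclic by Lemma~\ref{lem:psi}(3). If $E$ is defined on $(0,b]$, then $\psi$ is locally nilpotent on $E/E_{(0,b]}$. So in the latter complex, and also in $C_\psi^\bullet(E)$, we may replace $E$ by $E_{(0,b]}$. We do this for $D$ and for each $E_s=D_{\mathcal H_{R,s}}(\kappa^{-1})$, with a single value of $b$.

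Let $J=[a,b]$, and write $X_D$ for $\gamma-1$ acting on $D_J$. Taking the coefficient of $1\in\Delta$ identifies $(E_{s,J})^\Delta$ with the power series in $X$ over $D_J$ which converge on $v(X)\geq s$. Under this identification, $\gamma-1$ becomes $(1+X)^{-1}(X_D-X)$. If $s$ is so small that $v(X_D^i)-is\to\infty$, then division by $X-X_D$ gives an exact sequence of $\mathcal H_R$-modules
\[ 0\to(E_{s,J})^\Delta\xrightarrow{\gamma-1}(E_{s,J})^\Delta\xrightarrow{X\mapsto X_D}D_J\to0. \]
Now let $a$ and $s$ tend to $0$. All transition maps have dense image, so the limits agree with the derived limits and the sequence stays exact. The limiting sequence commutes with $\psi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iwasawa}]
It suffices to find a complex $P$ of finite projective $\mathcal H_R$-modules in degrees $0,1,2$, with a map $P\to\Rlim_s\mathcal K_s(D)$ which induces isomorphisms $P\otimes\mathcal H_{R,s}\cong\mathcal K_s(D)$. Indeed, $P=\Rlim_s(P\otimes\mathcal H_{R,s})$, and we conclude by Lemma~\ref{lem:iwasawa}. The existence of $P$ is stable under base change in $R$. By Theorem~\ref{thm:descent}, we may therefore assume that $R$ is pseudoaffinoid.

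The cohomology groups of the $\mathcal K_s(D)$ now form coherent sheaves on the open disk over $R[\Delta]$. The cohomology of the fibers of $\mathcal K_s(D)$ has dimension bounded independently of $s$ and of the point. This follows from Proposition~\ref{prop:boundary} near the boundary, and from perfectness on the remaining closed disk.

By Forster's theorem~\cite{For}, a finite module over a noetherian ring of dimension $n$, with fibers of dimension at most $l$, is generated by $n+l$ elements. The closed annuli over $R[\Delta]$ have bounded dimension, and top cohomology commutes with base change. So Lemma~\ref{lem:stein} shows that the sheaf $H^2$ is generated by finitely many global sections. These lift to a map $\mathcal H_R^{n}[-2]\to\Rlim_s\mathcal K_s(D)$. The cones of the induced maps over the $\mathcal H_{R,s}$ have Tor-amplitude in $[0,1]$, and their fibers again have bounded cohomology. We repeat the argument with $H^1$. The new cones form a vector bundle of bounded rank in degree $0$, which comes from a finite projective $\mathcal H_R$-module by Lemma~\ref{lem:stein}. The three finite projective modules so obtained form the desired complex $P$.
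\end{proof}

\appendix

\section{Complements on Banach modules}

The first lemma is a version over Banach rings of a standard fact about Fredholm complexes; compare~\cite{Seg}.

\begin{lemma}\label{lem:fredholm}
Let $C$ be a complex of Banach $R$-modules in degrees $[m,n]$ which is contractible modulo compact maps. Then $C$ is homotopy equivalent to a complex of finite projective $R$-modules in degrees $[m,n]$.
\end{lemma}
\begin{proof}
In degree $n$ we can write $1=dh+\iota\lambda+k$, with $\lambda\colon C^n\to R^l$, $\iota\colon R^l\to C^n$ and $|k|<1$. So $(d,\iota)\colon C^{n-1}\oplus R^l\to C^n$ has the section $(h,\lambda)(1-k)^{-1}$. If $m=n$, this shows that $C^n$ is finite projective.

Otherwise, it shows that the cone $C'$ of $\iota\colon R^l[-n]\to C$ is the direct sum of a contractible complex and a complex $C''$ in degrees $[m,n-1]$. Modulo compact maps $R^l$ is zero, so $C'$ and $C''$ are contractible modulo compact maps. By induction, $C'$ is homotopy equivalent to a complex $P$ of finite projective modules in degrees $[m,n-1]$. Then $C$ is homotopy equivalent to the cone of a map $P[-1]\to R^l[-n]$.
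\end{proof}

The second lemma adapts an argument of~\cite[\S2.1]{KPX}. Let $A$ be pseudoaffinoid, let $b$ be rational, and let $\mathcal U$ be either the annulus $0<v(\pi)\leq b$ or the open disk $v(\pi)>0$ over $\Spa A$. Put $\mathcal U_n=\{v(\pi)\geq b/p^{n+1}\}\subset\mathcal U$ and $J_n=[b/p^{n+1},b/p^n]$. By a coherent sheaf on $\mathcal U$ we mean a compatible system of finite $\mathscr O(\mathcal U_n)$-modules.

\begin{lemma}\label{lem:stein}
Let $\mathscr F$ be a coherent sheaf on $\mathcal U$ which is generated by $l$ elements on each annulus $J_n$. Then $\mathscr F$ is generated by finitely many global sections. If $\mathscr F$ is a vector bundle, it is associated with a finite projective $\mathscr O(\mathcal U)$-module.
\end{lemma}
\begin{proof}
Global sections are dense in $\mathscr F(J_n)$ by the Mittag-Leffler theorem, and generating $\mathscr F(J_n)$ is an open condition on $l$-tuples. So there is a tuple $g_n$ of global sections generating $\mathscr F(J_n)$.

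Put $f_0=g_0$. Given $f_n$, choose $\mu=\pi^iu^{-j}$ with $i>0$ and $b/p^{n+2}<j/i<b/p^{n+1}$. Then $\mu$ is topologically nilpotent on $\mathcal U_n$, and $\mu^{-1}$ is topologically nilpotent on $J_{n+2}$. For $k\gg0$, the tuple $f_{n+2}=f_n+\mu^kg_{n+2}$ therefore generates $\mathscr F(J_{n+2})$, and it is as close as we like to $f_n$ on $\mathcal U_n$. We can thus arrange that the $f_n$ converge to a tuple which generates $\mathscr F(J_n)$ for all even $n$. We treat odd $n$ in the same way, and we add global sections generating $\mathscr F(\mathcal U_0)$. This gives a surjection $\mathscr O^{l'}\to\mathscr F$; let $\mathscr G$ be its kernel.

If $\mathscr F$ is a vector bundle, the splittings of this surjection over $\mathcal U_n$ form a torsor under $\Hom(\mathscr F,\mathscr G)(\mathcal U_n)$. The $\varprojlim^1$ of these groups vanishes, so there is a global splitting.
\end{proof}

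\end{document}
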